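\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cnd}{\mskip 2mu | \mskip 2mu}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ma}{\mathbf{a}}
\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\KP}{K}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\KM}{KM}

\title{Conditions as prefixes:\\ when does the coding theorem hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coding theorem says that an object produced with probability $2^{-n}$ has a description of about $n$ bits. Up to $O(\log n)$, this is true for plain, prefix, decision and monotone complexities. We decide whether it remains true for each of the four when the condition is a prefix of an infinite sequence.

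For plain and prefix complexities it does. This gives a quantitative characterization, with logarithmic precision, of the monotone-conditional complexity $\KS(x\cnd y*)$, for which Andreev, Posobin and Shen showed that counting loses a factor of~$2$. For decision and monotone complexities the coding theorem fails with a linear gap: the probability can be $2^{-n-O(1)}$ while every description has at least $2n$ bits. In particular, a random oracle can halve these complexities. We also show that counting determines them up to a factor of~$3$, and that this factor is optimal.
\end{abstract}

\section{Introduction: programs and probabilities}\label{sec:intro}

Suppose that somebody listens to an endless story and has to give the right answer by a certain moment. Nobody tells her when this moment comes, and she cannot take an answer back. With the help of a coin she succeeds with probability $2^{-n}$. Can we replace the coin by about $n$ bits of advice?

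In formal terms, a program should produce a string $x$ from a string $y$ that is only the known part of an infinite sequence. Whatever the program outputs on $y$ must remain valid on all extensions of $y$. The minimal length of such a program is the \emph{monotone-conditional complexity} $\KS(x\cnd y*)$, studied by Andreev, Posobin and Shen~\cite{aps}. For $x=y$ it is the stopping time complexity of Vovk and Pavlovic~\cite{vp}. A related notion, with more restrictions on programs, was used by Chernov, Hutter and Schmidhuber~\cite{chs} to bound prediction errors.

Descriptions and objects, too, can be either isolated strings or prefixes. These two choices give plain, prefix, decision and monotone complexities~\cite{us}, and the two kinds of conditions bring the number of versions to eight~\cite[Chapter~6]{suv}. For the four versions with isolated conditions the answer to our question is classical. The coding theorem of Levin and Chaitin~\cite{levin,chaitin} identifies prefix complexity with the minus logarithm of a priori probability. For monotone complexity the corresponding difference is unbounded (G\'acs~\cite{gacs}, Day~\cite{day}), but it is at most logarithmic in the complexity. With logarithmic precision all four cases follow by counting: at most $2^n$ mutually exclusive outputs can have probability above $2^{-n}$, and we can number them as they appear.

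For conditions as prefixes this argument breaks down. It still works for stopping times~\cite{vp,aps}, but in general counting gives only $\KS(x\cnd y*)\le 2n+O(1)$, and no better factor can be derived from counting alone~\cite[Section~3.2]{aps}. The authors of~\cite{aps} left open whether some additional restriction leads to a natural characterization. Fixing about $2^n$ random outcomes of the coin does not solve the problem either, since infinitely many pairs $(x,y)$ have to be served.

We settle the question for all four remaining versions. In Section~\ref{sec:positive} we prove the coding theorem for isolated objects: $n+2\log n+O(1)$ bits are enough (Theorem~\ref{thm:coding}). In Section~\ref{sec:neg} we show that it is false for objects as prefixes, where $2n$ bits may be needed (Theorem~\ref{thm:failure}). To our knowledge, this is the first linear gap between program length and the success probability of a machine for any of the eight versions. Finally, we find the exact cost of the counting argument for objects as prefixes (Theorem~\ref{thm:three}). The table shows the best factor $\lambda$ for which the complexity is at most $\lambda n+O(\log n)$ under each assumption.

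\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & probability above $2^{-n}$ & at most $2^n$ alternatives\\
\hline\hline
isolated objects & $1$ (Theorem~\ref{thm:coding}) & $2$ (see~\cite{aps})\\
\hline
objects as prefixes & between $2$ and $3$ (Theorems~\ref{thm:failure}, \ref{thm:three}) & $3$ (Theorem~\ref{thm:three})\\
\hline
\end{tabular}
\end{center}

None of our error terms depends on the lengths of $x$ and $y$. This is essential, because all eight complexities agree up to the logarithm of these lengths. For background on Kolmogorov complexity see~\cite{suv}.

\section{Equivalent definitions}\label{sec:positive}

\subsection{Four complexities and two probabilities}

All strings are binary, and all logarithms have base $2$. We write $u\pre v$ if $u$ is a prefix of $v$; two strings are \emph{compatible} if one is a prefix of the other. Conditions are viewed as vertices of the full binary tree, and infinite sequences as its \emph{branches}.

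A \emph{request} is a pair $(y,x)$ of a condition and an object. Two requests \emph{conflict} if their conditions are compatible while their objects are
\begin{itemize}
\item different, in the case of \emph{isolated objects};
\item incompatible, in the case of \emph{objects as prefixes}.
\end{itemize}
A \emph{map} is a set of requests without conflicts. It \emph{sends $y$ to $x$} if it contains a request $(y',x')$ with $y'\pre y$ and $x=x'$ (respectively, $x\pre x'$).

\begin{definition}
A \emph{description mode} is a uniformly enumerable family of maps $D_p$ indexed by strings $p$. It has \emph{descriptions as prefixes} if $p\pre p'$ implies $D_p\subseteq D_{p'}$. The complexity of $x$ given $y$ is the minimal length of $p$ such that $D_p$ sends $y$ to $x$.
\end{definition}

In each of the four classes the modes can be listed effectively by the usual trimming. We get an optimal mode by letting $0^e1p$ act as $p$ does in the $e$th mode. The resulting complexities are denoted as follows.
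\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & isolated descriptions & descriptions as prefixes\\
\hline\hline
isolated objects & plain, $\KS(x\cnd y*)$ & prefix, $\KP(x\cnd y*)$\\
\hline
objects as prefixes & decision, $\KR(x\cnd y*)$ & monotone, $\KM(x\cnd y*)$\\
\hline
\end{tabular}
\end{center}

A mode with descriptions as prefixes is also a probabilistic machine: an infinite sequence $\omega$ of fair coin tosses determines the map $D_\omega=\bigcup_{p\pre\omega}D_p$.

\begin{definition}
The \emph{a priori probability} of $x$ given $y$ is the probability that $D_\omega$ sends $y$ to $x$, where $D$ is the optimal mode with descriptions as prefixes. We denote it by $\mm(x\cnd y*)$ for isolated objects and by $\ma(x\cnd y*)$ for objects as prefixes.
\end{definition}

By construction, no other machine achieves a larger probability, up to a constant factor depending on the machine. The definitions and self-delimiting encodings give
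\begin{equation}\label{eq:easy}
-\log\mm\le\KP,\qquad \KS-O(1)\le\KP\le\KS+O(\log(\KS+2)),
\end{equation}
and the same inequalities hold for $\ma$, $\KM$, $\KR$ in place of $\mm$, $\KP$, $\KS$.

\subsection{The coloring game}

As in~\cite{aps}, the proofs use games. Alice makes requests one by one. Bob gives each request a color at once and forever; conflicting requests must get different colors. We use this game in two standard ways.

\emph{Upper bounds.} Let $f$ be computable and strictly increasing. Suppose that, uniformly in $n$, Alice enumerates some requests and Bob computably colors them with strings of length $f(n)$. The color classes form a description mode, since the length of a color determines $n$. So all requests of the $n$th game have complexity ($\KS$ or $\KR$) at most $f(n)+O(1)$.

\emph{Lower bounds.} Suppose that Alice has a computable strategy that defeats, in finitely many moves, every Bob who has $2^l-1$ colors. Let Bob answer each request with the first description of length less than $l$ that he finds for it in the optimal mode. His answers are legal, so some request is never answered. Its complexity is at least $l$.

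We also need the on-line coloring result that underlies the characterization of stopping time complexity.

\begin{proposition}[{\cite[Section~2.3]{aps}, see also~\cite{vp}}]\label{prop:marks}
Suppose that marks are placed one by one at vertices of the tree, and every branch carries at most $M$ marks. Then the marks can be computably colored on-line with $M$ colors so that any two marks on the same branch have different colors.
\end{proposition}

The statement in~\cite{aps} has at most one mark per vertex. To allow several, replace each vertex by a path of $M$ vertices.

\subsection{The coding theorem for isolated objects}

\begin{theorem}\label{thm:coding}
If $\mm(x\cnd y*)>2^{-n}$ for a positive integer $n$, then
$$
\KS(x\cnd y*)\le n+2\log n+O(1).
$$
Consequently, $\KS(x\cnd y*)$, $\KP(x\cnd y*)$ and $-\log\mm(x\cnd y*)$ coincide up to a term logarithmic in their value.
\end{theorem}

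\begin{proof}
The second claim follows from the first and~\eqref{eq:easy}. Fix $n$, and let $\mu$ be the uniform measure on the space $\Omega$ of coin sequences, multiplied by $2^{n+1}$. Elements of $\Omega$ are called \emph{points}. The event ``$D_\omega$ sends $y$ to $x$'' is effectively open. When Alice discovers that its probability exceeds $2^{-n}$, she requests $(y,x)$ and shows a clopen subset of this event of probability exactly $2^{-n}$. Thus Bob sees requests $(y_r,x_r)$, for $r=1,2,\ldots$, together with sets $S_r$ such that
$$
\mu(S_r)=2,\qquad S_r\cap S_{r'}=\varnothing\ \text{ if requests $r$ and $r'$ conflict.}
$$
Let $L=n+3$, $T=2^L$ and $\theta=1/(L+1)$. It is enough to color the requests computably with $O(TL^2)$ colors.

Here is the plan. A potential between $0$ and $T$ measures how much of $\Omega$ is used up at a vertex. For each integer level of the potential, an ``observer'' follows this level as it moves away from the root. Since an observer never moves back, he can number objects greedily. We distribute the requests among the observers so that together they need few numbers on each branch. Proposition~\ref{prop:marks} then converts the numbers into colors.

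\medskip\noindent\textbf{The potential.}
A \emph{state} is a pair $(v,t)$ of a vertex and an integer time $t\ge0$. Let $R(v,t)$ be the set of all $r\le t$ such that $y_r$ is compatible with $v$. For a point $\omega$, consider the set of objects
$$
\{x_r\colon r\in R(v,t),\ \omega\in S_r\}.
$$
We say that $\omega$ is \emph{blank} at $(v,t)$ if this set is empty, \emph{pure} (or \emph{$x$-pure}) if it equals $\{x\}$, and \emph{mixed} otherwise. When $t$ increases or $v$ is replaced by its prefix, $R(v,t)$ grows. So the status of a point can only advance in the order blank, pure, mixed, and a point that stays pure keeps its object. The disjointness assumption shows that every point of $S_r$ is $x_r$-pure at $(y_r,t)$ for all $t\ge r$.

Define
$$
\psi(v,t)=\mu(\text{pure points at $(v,t)$})+2\mu(\text{mixed points at $(v,t)$}).
$$
Then $0\le\psi<T$ and $\psi(v,t+1)\le\psi(v,t)+2$. If $u\pre v$ and $s\ge t$, then
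\begin{equation}\label{eq:change}
\mu(\text{points with different status at $(v,t)$ and $(u,s)$})\le\psi(u,s)-\psi(v,t).
\end{equation}
Let $\psi^+(v,t)$ be the potential of the parent of $v$ at time $t$; for the root we let $\psi^+=T$. Note that $\psi\le\psi^+$.

\medskip\noindent\textbf{Traces and labels.}
Let $\omega$ be $x$-pure at $(v,t)$. For $s\le t$, define \emph{row $s$} as the set of all $u\pre v$ such that $\omega$ is $x$-pure at $(u,s)$. Each row is a segment, possibly empty, of the path to $v$. Let $s_0$ be the least time such that rows $s_0,\ldots,t$ are all non-empty. The \emph{trace} of $\omega$ at $(v,t)$ is the set of states $(u,s)$ with $s_0\le s\le t$ and $u$ in row~$s$.

Consecutive rows of a trace intersect. Indeed, let $u$ be in row $s$ and $u'$ in row $s+1$. If $u'\pre u$, then $u$ is in both rows by monotonicity. Otherwise $u\pre u'$. If $\omega$ is not blank at $(u',s)$, then $u'$ is in both rows. If it is blank there, then request $s+1$ has object $x$, so $u$ is in both rows.

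The \emph{rank} $\rho(c)$ of a positive integer $c$ is the largest power of two that divides $c$. Between two different integers of equal rank there is an integer of larger rank. For a trace $\Pi$, consider the integers $c$ with
\begin{equation}\label{eq:interval}
\min\nolimits_{\Pi}\psi<c\le\max\nolimits_{\Pi}\psi^+ .
\end{equation}
They lie in $\{1,\ldots,T\}$, where $L+1$ ranks occur. If there are such integers, exactly one of them has the largest rank. We call it the \emph{label} of $\omega$ at $(v,t)$.

If the label is $c$, neither of the numbers $c\pm\rho(c)$ satisfies~\eqref{eq:interval}, since each is zero or has larger rank than $c$. Therefore
\begin{equation}\label{eq:range}
c-\rho(c)\le\psi(\sigma)\le\psi^+(\sigma)<c+\rho(c)\qquad\text{for every state }\sigma\in\Pi.
\end{equation}

\begin{lemma}\label{lem:labels}
\textup{(a)} For every request $r$ there are an integer $c_r$ and a set $A_r\subseteq S_r$ with $\mu(A_r)\ge\theta$ such that all points of $A_r$ have label $c_r$ at $(y_r,r)$.

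\textup{(b)} For every branch $Y$ and point $\omega$, the requests with $y_r\pre Y$ and $\omega\in A_r$ have at most $L+1$ different values of $c_r$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Suppose that two traces share a state $\sigma$. Both intervals~\eqref{eq:interval} have left endpoint at most $\psi(\sigma)$ and right endpoint at least $\psi(\sigma)$, so their union is an interval. Hence the two labels, if they exist, are equal or have different ranks: otherwise one of the intervals would contain an integer of larger rank.

(a) The traces of all points of $S_r$ at $(y_r,r)$ share the state $(y_r,r)$, so at most $L+1$ labels occur. It remains to show that the points of $S_r$ without a label have measure less than $1$. Let $c$ be the least integer greater than $\psi(y_r,r)$, and let $w$ be the shortest prefix of $y_r$ with $\psi(w,r)<c$. Then $\psi^+(w,r)\ge c$. If a point of $S_r$ is pure at $(w,r)$, then $c$ satisfies~\eqref{eq:interval} for its trace, so the point has a label. By~\eqref{eq:change}, the other points of $S_r$ have measure at most $\psi(w,r)-\psi(y_r,r)<1$.

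(b) Let $r<r'$ be two such requests. They have the same object. It suffices to find a state common to the traces of $\omega$ at $(y_r,r)$ and $(y_{r'},r')$. Let $u$ be the shorter of $y_r$ and $y_{r'}$. The point $\omega$ is not blank at $(u,r)$ and is pure at $(u,r')$. So it is pure at $(u,s)$ for $r\le s\le r'$, and $(u,r)$ belongs to both traces.
\end{proof}

We take the least suitable $c_r$ and call it the \emph{label of request $r$}. It can be computed from the first $r$ requests, since the trace of a point depends only on which of $S_1,\ldots,S_r$ contain it.

\medskip\noindent\textbf{Observers.}
For each $c\in\{1,\ldots,T\}$ and each branch $Y$, \emph{observer $c$} walks through the states as follows. He starts at the root at time $0$. Suppose that he is in state $(w,t)$. If $\psi(w,t)<c$, he waits for the next request and passes to $(w,t+1)$. Otherwise he passes to $(w',t)$, where $w'$ is the next vertex of $Y$.

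Until he leaves a vertex $w$, his walk is the same for all branches through $w$. Also, if he visits $(w,t)$ with $t\ge1$, then
\begin{equation}\label{eq:before}
\psi(w,t-1)<c,
\end{equation}
because he passed from time $t-1$ to time $t$ at some prefix of $w$.

An object $x$ is \emph{active} for observer $c$ in state $(w,t)$ if at least one of the following holds:
\begin{itemize}
\item[(i)] some request in $R(w,t)$ has object $x$ and label $c$;
\item[(ii)] the points that are $x$-pure and have label $c$ at some state $(v,t)$ with $v\pre w$ form a set of measure at least $\theta$.
\end{itemize}
The purpose of (ii) is to prepare for requests that may appear later at vertices the observer has already left.

The \emph{service state} of request $r$ is the last state $(w,s)$ with $w\pre y_r$ and $s\le r$ visited by observer $c_r$ on a branch through $y_r$. It does not depend on the branch. By the rules of the walk, either $s=r$, or $w=y_r$ and $\psi(y_r,s)\ge c_r$.

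\begin{lemma}\label{lem:persist}
On every branch through $y_r$, the object $x_r$ is active for observer $c_r$ in the service state of $r$ and in all later states of his walk.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
At times $t\ge r$ condition (i) holds. So we may assume that the service state is $(y_r,s)$ with $\psi(y_r,s)\ge c_r$, and consider a state $(w,t)$ with $y_r\pre w$ and $s\le t<r$. We show that all points of $A_r$ are counted in~(ii).

Let $\omega\in A_r$, and let $\Pi$ be its trace at $(y_r,r)$. By~\eqref{eq:interval}, some $(u,s_1)\in\Pi$ has $\psi(u,s_1)<c_r$. Then $\psi(y_r,s_1)<c_r$, so $s_1<s\le t$. Hence row $t$ is a part of $\Pi$. Let $v$ be its longest vertex. At all longer prefixes of $y_r$ the point $\omega$ is blank at time $t$, and therefore at all earlier times. So the trace of $\omega$ at $(v,t)$ is exactly the part of $\Pi$ up to time $t$. Its interval~\eqref{eq:interval} is contained in that of $\Pi$, and it contains $c_r$ because
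$$
\psi(u,s_1)<c_r\le\psi(y_r,t)\le\psi^+(v,t).
$$
Thus $\omega$ has label $c_r$ at $(v,t)$.
\end{proof}

Let $q_c(Y)$ be the number of different objects in all requests with label $c$ and condition on $Y$. Choose one such request for each pair (label, object) that occurs. The chosen requests whose sets $A_r$ contain a given point all have the same object, so by Lemma~\ref{lem:labels}(b) there are at most $L+1$ of them. Therefore
\begin{equation}\label{eq:q}
\sum_c q_c(Y)\le (L+1)\,\mu(\Omega)/\theta\le T(L+1)^2 .
\end{equation}

\begin{lemma}\label{lem:count}
In every state of his walk along $Y$, observer $c$ has at most
$$
q_c(Y)+1+(3\rho(c)+2)/\theta
$$
active objects.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let the state be $(w,t)$. We may assume that $t\ge1$. Write $\rho=\rho(c)$.

First we show that at most $2\rho/\theta$ objects satisfy~(ii). The sets in~(ii) are disjoint for different objects, so it is enough to bound the measure of their union by $2\rho$. For $c=T$ this is obvious, so let $c<T$. The prefixes $u$ of $w$ with $c-\rho\le\psi(u,t)<c+\rho$ form a segment. Suppose that $\omega$ has label $c$ at $(v,t)$, where $v\pre w$. The shortest vertex in row $t$ of its trace is not the root, since otherwise the label would be $T$. At the parent of this vertex $\omega$ is mixed at time $t$. By~\eqref{eq:range}, both this parent and $v$ belong to the segment. So $\omega$ has different status at the two ends of the segment, and~\eqref{eq:change} gives the bound.

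Now consider (i). Requests with $y_r\pre w$ give at most $q_c(Y)$ objects, and request number $t$ gives at most one. Take any other request $r\in R(w,t)$ with label $c$; then $r<t$ and $w\pre y_r$. Let $\omega\in A_r$, and let $\Pi$ be its trace at $(y_r,r)$.

Some $(u,s)\in\Pi$ has $\psi^+(u,s)\ge c$. Both $u$ and $w$ are prefixes of $y_r$. If $u$ were longer than $w$, we would have $\psi^+(u,s)\le\psi(w,t-1)<c$ by~\eqref{eq:before}. So $u\pre w\pre y_r$. The rows of $\Pi$ are segments and consecutive rows intersect, so $(w,s_1)\in\Pi$ for some $s_1$. Let $s_2\le s_1$ be the first time when $\omega$ is not blank at $w$. From $s_2$ to $s_1$ the point is $x_r$-pure at $w$, hence $(w,s_2)\in\Pi$.

This has two consequences. First, $x_r$ is determined by $\omega$ and $w$, so the sets $A_r$ under consideration are disjoint for different objects. Second, $\psi(w,s_2)\ge c-\rho$ by~\eqref{eq:range}. Let $s^*$ be the first positive time with $\psi(w,s^*)\ge c-\rho$. Then all our points are blank at $(w,s^*-1)$ and not blank at $(w,t-1)$. By~\eqref{eq:change} their measure is at most
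$$
\psi(w,t-1)-\psi(w,s^*-1)<c-(c-\rho-2)=\rho+2 .
$$
So these requests give at most $(\rho+2)/\theta$ objects.
\end{proof}

\noindent\textbf{The coloring.}
Each observer keeps his active objects numbered by different positive integers. In a new state he first frees the numbers of the objects that are no longer active. Then he gives the newly active objects, in some fixed order, the least free numbers. If observer $c$ uses a number $j$ for the first time in his walk while he is at vertex $w$, he creates the \emph{mark} $(c,j,w)$.

When request $r$ arrives, Bob simulates observer $c_r$ up to the service state. This is a finite computation that uses only the first $r$ requests. By Lemma~\ref{lem:persist}, the object $x_r$ has some number $j$ there. Bob assigns to the request the corresponding mark $(c_r,j,w)$; note that $w\pre y_r$. If this mark has not been used before, he places it at $w$ and colors it as in Proposition~\ref{prop:marks}. The request gets the color of its mark.

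A mark placed on a branch $Y$ is also created in the walk along $Y$. So $Y$ carries at most one mark for each pair $(c,j)$, and $j$ is bounded by Lemma~\ref{lem:count}. Integers of each rank contribute at most $T$ to $\sum_{c\le T}\rho(c)$. Together with~\eqref{eq:q}, this bounds the number of marks on $Y$ by
$$
\sum_{c=1}^{T}\Bigl(q_c(Y)+1+\frac{3\rho(c)+2}{\theta}\Bigr)\le 7T(L+1)^2 .
$$
Proposition~\ref{prop:marks} therefore needs only this many colors.

Finally, consider two conflicting requests and a branch through both conditions. Both marks lie on this branch, so it is enough to show that they are different. This is clear if the labels differ. If the labels are equal, then by Lemma~\ref{lem:persist} both objects are active in the later of the two service states, and they still have the numbers they had in their own service states. The objects are different, so the numbers are different too. Theorem~\ref{thm:coding} is proven.
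\end{proof}

\begin{remark}\label{rem:oracle}
A random oracle does not significantly decrease $\KS(x\cnd y*)$. Suppose that the relativized complexity is at most $l$ for a set of oracles of measure at least $1/2$. A machine that guesses a self-delimited description and uses the remaining coin tosses as the oracle succeeds with probability $2^{-l-O(\log l)}$. Hence $\KS(x\cnd y*)\le l+O(\log l)$.
\end{remark}

\begin{remark}
It matters that $\mm$ is defined by machines. One could instead take a maximal lower semicomputable function $\widetilde m(x,y)$ that does not decrease when $y$ is extended and satisfies $\sum_x\widetilde m(x,y)\le1$. The example in~\cite[Section~3.2]{aps} gives pairs with $\widetilde m(x,y)\ge2^{-n-O(\log n)}$ and $\KS(x\cnd y*)\ge2n-O(1)$. By Theorem~\ref{thm:coding}, these pairs have $\mm(x\cnd y*)\le2^{-2n+O(\log n)}$. So the factor $2$ found in~\cite{aps} arises entirely between semimeasures and probabilistic machines.
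\end{remark}

\section{Non-equivalence results}\label{sec:neg}

From now on objects are prefixes. This gives Alice a new move. After seeing the color of a request with object $z0$, she may continue with extensions of $z0$, or abandon the request and continue with extensions of $z1$. Thus she decides only afterwards whether the request will conflict with later ones.

\subsection{The coding theorem fails for objects as prefixes}

\begin{theorem}\label{thm:failure}
For every $n\ge1$ there are strings $x_n$ and $y_n$ such that
$$
\ma(x_n\cnd y_n*)\ge2^{-n-O(1)},\qquad\text{but}\qquad \KR(x_n\cnd y_n*)\ge2n .
$$
In particular, $\KM(x_n\cnd y_n*)\ge2n-O(1)$.
\end{theorem}

\begin{proof}
Alice will attach a natural number, called a \emph{tag}, to each request when she makes it.

\begin{lemma}\label{lem:tags}
For every $k\ge2$ Alice has a strategy, computable from $k$, that defeats every Bob who has $k^2-1$ colors and obeys two rules:
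\begin{itemize}
\item conflicting requests have different tags;
\item for each request, the earlier requests that conflict with it have at most $2k$ different tags.
\end{itemize}
\end{lemma}

We first derive the theorem, using the standard passage from local colorings to fractional ones (cf.~\cite{kps}). Let $k=2^n$. Split the coin sequence into blocks of $n$ bits, and let $E_i$ be the event that block $i$ consists of zeros. For a request $r$ with tag $i$, let $S_r$ be $E_i$ minus the events $E_j$ for all tags $j$ of earlier conflicting requests. Conflicting requests get disjoint sets. By independence, each $S_r$ has probability at least
$$
\frac1k\Bigl(1-\frac1k\Bigr)^{2k}\ge\frac1{16k}.
$$

Play the $n$th game in the subtree with root $0^n1$, against the descriptions of length less than $2n$. Requests from different games do not conflict. Let $D_p$ consist of all requests $r$, from all games, such that $S_r$ contains every infinite extension of $p$. This is a mode with descriptions as prefixes. So every request of the $n$th game has a priori probability at least $2^{-n-O(1)}$, while the unanswered one has decision complexity at least $2n$.

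\begin{proof}[Proof of Lemma~\ref{lem:tags}]
As in the lower bound of~\cite[Section~3.2]{aps}, Alice uses the pigeonhole principle to collect many colors on one path, and then starts again at the end of this path. The new difficulty is that the abandoned requests must have few tags in total. To achieve this she plays in many subtrees simultaneously.

The game has $k$ rounds. A round starts with a vertex $y$ and a string $z$. It uses fresh tags, conditions that properly extend $y$, and objects that extend $z$. Its goal is a path with $k$ requests that have one tag and $k$ different colors.

Define
$$
N_k=1,\quad N_s=(k^2-1)N_{s+1}+1,\qquad \delta_0=1,\quad \delta_{s+1}=\delta_s/2^{N_s+1}
$$
for $0\le s<k$. Choose a power of two $B$ with $B\ge2N_s/\delta_s$ for all $s$. Using blocks of $\log B$ bits as edges, build a $B$-ary tree of height $k$ with root $y$. Its leaves have height $0$. At stage $s=0,\ldots,k-1$ Alice makes requests at vertices of height $s$, at most one at each vertex.

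After $s$ stages she has a current string $z$, a set $J$ of $N_s$ tags, and a set of \emph{good} vertices that form a fraction at least $\delta_s$ of all vertices of height $s$. The requests of the round satisfy two conditions.
\begin{itemize}
\item[(A)] Each object is a prefix of $z$ or is incompatible with $z$. In the second case the request is called \emph{abandoned}. The abandoned requests have at most $s$ different tags, and none of these is in $J$.
\item[(B)] For every good vertex $v$ and every $i\in J$, some path from $v$ to a leaf carries exactly $s$ requests. They all have tag $i$, their colors are different, and each of these colors also belongs to an abandoned request in the subtree of $v$.
\end{itemize}
For $s=0$ all leaves are good, and $J$ is any set of $N_0$ fresh tags.

Let us describe stage $s$. Write $N=N_s$ and $J=\{i_1,\ldots,i_N\}$. Call a vertex of height $s+1$ \emph{rich} if it has at least $N$ good children. The fraction of rich vertices is at least $\delta_s-N/B\ge\delta_s/2$. For each rich vertex $v$ choose good children $v_1,\ldots,v_N$. At step $j=1,2,\ldots$ Alice requests $(v_j,z0^j)$, with tag $i_j$, for all rich $v$.

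Let $A\subseteq\{1,\ldots,N\}$ have $N_{s+1}+1$ elements. Say that $v$ \emph{realizes} $A$ if the requests at the vertices $v_a$, $a\in A$, all have the same color. Alice stops after the first step $j$ for which some $A$ with $\max A=j$ is realized by a fraction at least $2^{-N}$ of the rich vertices. Such a step exists. Indeed, after $N$ steps every rich vertex would realize some set, by the choice of $N$. There are at most $2^N$ sets, so one of them would be realized often enough, and she would have stopped at its maximum.

Now Alice replaces $z$ by $z0^{j-1}1$ and $J$ by $\{i_a\colon a\in A,\ a<j\}$. The new good vertices are those that realize $A$; their fraction is at least $\delta_{s+1}$. Only the requests of step $j$ become abandoned, and they all have tag $i_j$. So (A) remains true.

To check (B), take a new good vertex $v$ and $a\in A$ with $a<j$. Extend to $v$ the old path from $v_a$ for the tag $i_a$. The path gains one request, the one at $v_a$, and its tag is $i_a$. This request conflicts with all previously abandoned requests in the subtree of $v_a$, so its color differs from the $s$ old colors. The same color belongs to the request at $v_j$, which is now abandoned. This proves~(B).

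Within the round, a new request conflicts only with requests that are already abandoned. By (A) they have fewer than $k$ tags, all different from its own tag. After $k$ stages the root is good, and (B) gives a path with $k$ requests, one tag and $k$ colors. Call these requests \emph{selected}.

The next round starts at the leaf of this path, and round $e$ starts with the string $z=1^e0$. So a request conflicts with exactly those requests of earlier rounds that were selected. They add fewer than $k$ tags, none of them from the current round, and both rules are obeyed. If Bob answered all requests, the $k^2$ selected ones would have different colors, which is impossible.
\end{proof}

This completes the proof of Theorem~\ref{thm:failure}.
\end{proof}

\begin{remark}
In contrast with Remark~\ref{rem:oracle}, a random oracle can halve decision and monotone complexities. Split the oracle into infinitely many independent coin sequences. For a suitable constant $d$, with probability at least $0.99$ one of the first $2^{n+d}$ sequences makes the machine send $y_n$ to $x_n$. Its index is a description. So, relative to $99\%$ of oracles, the decision complexity of this pair is at most $n+O(1)$ and its monotone complexity is at most $n+O(\log n)$.
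\end{remark}

\subsection{Counting and oracles work exactly up to factor $3$}

For an infinite sequence $Y$, let $\KR^Y(x)$ be the decision complexity of $x$ with oracle $Y$. It is the minimal length of a program that, with this oracle, prints bit by bit a sequence starting with $x$. The stopping time complexity of a string equals the maximum of its plain complexity over all oracles that extend it~\cite[Section~2.4]{aps}. For objects as prefixes we find the exact price of having one program for all extensions.

\begin{theorem}\label{thm:three}
\leavevmode\par
\textup{(\textbf a)} $\KR(x\cnd y*)\le3\max\{\KR^Y(x)\colon y\pre Y\}+O(1)$.

\textup{(\textbf b)} $\KR(x\cnd y*)\le-3\log\ma(x\cnd y*)+O(1)$.

\textup{(\textbf c)} The factor in \textup{(a)} is optimal: for every $n$ there are $x_n$ and $y_n$ such that $\KR^Y(x_n)\le n+O(1)$ for all extensions $Y$ of $y_n$, but $\KR(x_n\cnd y_n*)\ge3n$.
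\end{theorem}

\begin{proof}
The \emph{width} of a set of requests is the maximal number of pairwise conflicting requests in it. The conditions of such requests lie on one branch. We show that the game of width $k$ needs $\Theta(k^3)$ colors.

\begin{lemma}\label{lem:cube-upper}
If the width never exceeds $k$, Bob has a computable strategy with $k^3$ colors.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cube-upper}]
Write $r'\prec r$ if request $r'$ is earlier than $r$ and $y_r\pre y_{r'}$. Say that a string is \emph{to the left} of another one if they are incompatible and the first is lexicographically smaller. Both relations are transitive. As in the usual partition of a partial order into antichains, we classify requests by the lengths of chains.

Let $\alpha(r)$ be the maximal length of a chain $r_1\prec\ldots\prec r_m=r$ in which each object is to the left of the next one. Define $\beta(r)$ in the same way with ``right'' in place of ``left''. Both numbers are known when $r$ arrives, and both lie in $\{1,\ldots,k\}$. Call $(\alpha(r),\beta(r))$ the \emph{type} of $r$. If $r'\prec r$ and these requests conflict, their types differ.

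Bob uses a separate palette $1,2,\ldots$ for each type and always takes the least legal color. Consider only requests of one type. For a vertex $v$, the objects requested with a given color at prefixes of $v$ are compatible. Call the longest of them the \emph{tip} of this color at $v$. We claim that the colors that have tips at $v$ form an initial segment $\{1,\ldots,m_v\}$, and that their tips are pairwise incompatible. This implies $m_v\le k$, as required.

Let $(y,x)$ be a new request. Only the vertices $v$ that extend $y$ are affected. The object $x$ is compatible with the objects of all earlier requests of this type at extensions of $y$. So its color $i$ is the least one whose tip at $y$ is compatible with $x$, or $m_y+1$ if there is none. If $i\le m_v$, one tip at $v$ is extended or stays the same, and the claim remains true. Otherwise $i=m_y+1$ and $m_v=m_y$. Then $x$ is incompatible with all tips at $y$, and therefore with their extensions, the tips at $v$.
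\end{proof}

For (a), Alice enumerates all $(y,x)$ such that $\KR^Y(x)<n$ for every extension $Y$ of $y$. This is possible by compactness, because $\{Y\colon\KR^Y(x)<n\}$ is effectively open. The width is less than $2^n$, since with a fixed oracle incompatible objects need different programs. For (b), she enumerates the pairs with $\ma(x\cnd y*)>2^{-n}$. The width is again less than $2^n$, since conflicting requests correspond to disjoint events. In both cases Lemma~\ref{lem:cube-upper} gives complexity at most $3n+O(1)$.

\begin{lemma}\label{lem:cube-lower}
Alice has a strategy, computable from $k$, that keeps the width at most $3k$ and forces Bob to use $k^3$ colors in finitely many moves.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cube-lower}]
We first define procedures $P_0,\ldots,P_k$. Procedure $P_h$ gets a vertex $y$ and pairwise incompatible strings $z_1,\ldots,z_k$. It makes finitely many requests in the subtree of $y$, each with an object that extends one of the given strings. During its work it replaces the strings $z_i$ by their extensions. It has three properties.
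\begin{itemize}
\item[(1)] When a request is made at a vertex $u$, no earlier request of the procedure has a condition compatible with $u1$.
\item[(2)] At the end, each requested object is a prefix of some $z_i$ or is incompatible with all of them. In the second case the request is \emph{abandoned}. Every branch carries at most $h$ abandoned requests.
\item[(3)] The abandoned requests have at least $hk$ different colors.
\end{itemize}

Procedure $P_0$ does nothing. Procedure $P_{h+1}$ performs iterations $e=0,1,\ldots$ as long as the set $Z$ of colors of its requests abandoned in the previous iterations has fewer than $(h+1)k$ elements. Let $v=y1^e0$. Iteration $e$ first runs $P_h$ at $v0^{k+1}$, updating the strings $z_i$. Then it requests
$$
(v0^k,z_10),\ (v0^{k-1},z_20),\ \ldots,\ (v0,z_k0)
$$
in this order. These $k$ requests conflict with each other and with the abandoned requests of this run of $P_h$. Together these requests have at least $(h+1)k$ colors, so one of the colors is not in $Z$.

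If one of the $k$ new requests has a color outside $Z$, Alice chooses one such request, say the $i$th, and abandons it by replacing $z_i$ with $z_i1$. All other strings $z_j$ are replaced with $z_j0$. If there is no such request, all strings $z_j$ are replaced with $z_j0$, and the new color belongs to a request abandoned by $P_h$. In both cases $Z$ grows. So the procedure terminates, and (3) holds. Property (1) follows from the positions and the order of the requests. Property (2) holds because a branch meets the requests of at most one iteration.

Thus $P_k$ forces $k^2$ colors, and by (2) its requests have width at most $2k$. The same bound holds for an interrupted run, since it could be completed with fresh colors.

Alice now plays $k$ rounds. She keeps a current vertex $y$, initially the root. Round $e$ starts with the string $z=1^e0$ and an empty set $Q$ of colors. While $|Q|<k^2$, she runs $P_k$ at $y$ with $k$ pairwise incompatible extensions of $z$. At some moment a request $(u,x)$ gets a color outside $Q$. She immediately interrupts the run, calls this request \emph{selected}, adds its color to $Q$, and lets $y=u1$ and $z=x$.

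All selected requests lie on one path. Those of one round have compatible objects and $k^2$ different colors. Those of different rounds conflict. So Bob uses $k^3$ colors.

By (1), the selected request is the only request of its run whose condition is compatible with the new $y$. Hence every branch carries only selected requests and requests of at most one run. The former contribute at most $k$ to the width, and the latter at most $2k$.
\end{proof}

For (c), play this game with $k=2^n$ in the subtree with root $0^n1$, against the descriptions of length less than $3n$. The unanswered request $(y_n,x_n)$ has $\KR(x_n\cnd y_n*)\ge3n$.

Given an oracle $Y$ that extends $y_n$, we find $n$ and enumerate the objects requested at prefixes of $Y$. We split them into chains: a new object joins the first chain with all of whose elements it is compatible, or starts a new chain. The longest elements of the chains stay pairwise incompatible, so there are at most $3k$ chains. Knowing the index of the chain that contains $x_n$, we can print a sequence that starts with $x_n$. Hence $\KR^Y(x_n)\le n+O(1)$.
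\end{proof}

\section{Questions}

\begin{question}
What is the best factor in Theorem~\ref{thm:three}(b)? We have shown only that it lies between $2$ and $3$. The proof of Lemma~\ref{lem:cube-upper} would give factor $2$ if Bob could use the probabilities to replace the $k^2$ types by $k^{1+o(1)}$ types.
\end{question}

\begin{question}
Is $\KS(x\cnd y*)\le-\log\mm(x\cnd y*)+O(1)$? For $x=y$ this follows from the quantitative characterization of stopping time complexity. In our proof one factor $n$ in the number of colors comes from the choice of $A_r$, and the other from the summation over ranks.
\end{question}

\begin{question}
The complexity of Chernov, Hutter and Schmidhuber~\cite{chs} is defined by machines that read the description and the condition from two one-way tapes. It can be unbounded on pairs for which $\KS(x\cnd y*)$ is bounded~\cite[Section~3.1]{aps}, so Theorem~\ref{thm:coding} does not apply to it. Does it satisfy the coding theorem, with logarithmic precision, for the a priori probability defined by the same machines?
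\end{question}

\end{document}
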